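# The biased Pisier inequality from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gordin's dimension-free Pisier inequality on the biased discrete cube. It has the same coefficients and constant, and covers every bias, exponent and Banach space. The proof differentiates the joint law of a random point and a noisy copy of it, using only the product rule and the fact that a constant equals its own average. The same calculation proves Gordin's Poisson inequality directly, without a scaling limit and without her boundedness assumption.

## 1. The theorem and its earlier proofs

### The statement

Fix $\alpha\in(0,1)$ and put
$$\mu(1)=\alpha,\qquad \mu(-1)=1-\alpha,\qquad \beta=\alpha(1-\alpha).$$
Let $\varepsilon\in\{-1,1\}^n$ have the product law $\mu(x)=\prod_i\mu(x_i)$. Form $Y(t)$ from $\varepsilon$ by treating the coordinates independently: keep each with probability $e^{-t}$, and otherwise resample it from $\mu$. Then $Y(t)$ also has law $\mu$, and a coordinate goes from $a$ to $b$ with probability
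$$k_t(a,b)=e^{-t}\mathbf 1_{\{a=b\}}+(1-e^{-t})\mu(b).$$
Write $x^{(i)}$ for $x$ with its $i$-th sign flipped. For $t>0$, set
$$D_if(x)=\frac{f(x)-f(x^{(i)})}{2},\qquad
\delta_i(t)=\frac{e^{-t}\,\varepsilon_iY_i(t)}{2k_t(\varepsilon_i,Y_i(t))}.$$
Since $2k_t(a,b)=(1-e^{-t})(2\alpha-1)b+1+e^{-t}ab$, these are exactly the coefficients of [G], where $Y(t)$ is called $X(t)$. For a random vector $Z$, write $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$ and $\mathbb E[Z;A]=\mathbb E[Z\mathbf 1_A]$.

**Theorem 1** (Gordin [G, Theorem 2.1]). *For every Banach space $X$, every $f:\{-1,1\}^n\to X$ and every $p\ge1$,*
$$\|f(\varepsilon)-\mathbb Ef(\varepsilon)\|_p\le 4\alpha(1-\alpha)\int_0^\infty\Big\|\sum_{i=1}^n\delta_i(t)D_if(\varepsilon)\Big\|_p\,dt .$$

### Earlier proofs

The case $\alpha=\frac12$ is due to Ivanisvili, van Handel and Volberg [IVV], who used it to show that Rademacher type and Enflo type coincide. They also observed that it follows from a pointwise formula for $f-\mathbb Ef$ and Jensen's inequality. They record a short proof of that formula by Jingbo Liu. It uses the relation $D_iP_t=P_tD_i$ for the heat semigroup $P_t$, which fails when $\alpha\ne\frac12$.

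I know of two routes in the literature to Theorem 1 for general $\alpha$.

* **Gordin's proof** [G] dualizes the norm and interpolates along $P_t$. It applies a formula for the Dirichlet form (her Lemma 1.2), moves $P_t$ onto the dual function, and applies a formula for $D_iP_t$ (her Lemma 3.1).
* **Eskenazis's earlier argument** [E, Proposition 13 and the proof of Theorem 14] avoids duality, and is the shortest route I know. It computes the generator of $P_t$ and introduces a $2\times2$ coefficient matrix with a free parameter $\theta$. A representation of $\frac{d}{dt}P_tf$ is then reduced to one coordinate and verified, using an eigenfunction relation and a system of two linear equations. Finally, time is reversed. The choice $\theta=(1-\alpha)e^{-t}$ gives Theorem 1, as checked in Section 3.

There are also short arguments for related statements. Deslandes and Houdré [DH] prove an inequality with different coefficients on finite product spaces. On the uniform cube, Areshidze [A] proves the type $p$ Poincaré inequality by revealing coordinates in random order. Fang and Liu [FL] rederive it by a Walsh expansion and show that its constant is sharp. These papers do not treat the inequality in Theorem 1 for $\alpha\ne\frac12$.

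### What is new

1. **A proof of Theorem 1 by one differentiation of a finite sum** (Section 2). It needs no generator, commutation relation or time reversal, all of which enter both earlier routes. It also dispenses with the duality, Dirichlet form and gradient formula of [G], and with the auxiliary matrix and linear system of [E]. The coefficients $\delta_i(t)$ and the constant $4\alpha(1-\alpha)$ need not be guessed, because the calculation produces them.
2. **A direct proof of the Poisson inequality** [G, Theorem 2.8], extended from bounded to integrable functions (Section 4).

The scheme "pointwise formula, then Jensen" comes from [IVV], and formula (3) below is equivalent to a case of Eskenazis's identity. The simplification is in its derivation. Interpolating between the diagonal and independent couplings is standard for covariance representations [BGH, DH]. Differentiating a product measure is the familiar step in the Margulis–Russo formula [R].

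## 2. Proof of Theorem 1

Put $S_t=\sum_i\delta_i(t)D_if(\varepsilon)$. The pairs $(\varepsilon_i,Y_i(t))$ are independent, each with law
$$q_t(a,b)=\mu(a)k_t(a,b)=\mu(a)\mu(b)+\beta e^{-t}ab, \tag{1}$$
because $\mu(a)(\mathbf 1_{\{a=b\}}-\mu(b))$ equals $\beta$ if $a=b$ and $-\beta$ otherwise.

With the other coordinates fixed, $\sum_{x_i=\pm1}x_if(x)$ is the increment of $f$ along an edge. This increment equals $2x_iD_if(x)$ at both ends of the edge. Averaging over the two ends gives
$$\sum_{x_i=\pm1}x_if(x)=\sum_{x_i=\pm1}\mu(x_i)\,2x_iD_if(x). \tag{2}$$

Fix $y\in\{-1,1\}^n$ and consider the following polynomial in $e^{-t}$:
$$u(t)=\mathbb E[f(\varepsilon);\,Y(t)=y]=\sum_xf(x)\prod_jq_t(x_j,y_j).$$
It satisfies $u(0)=\mu(y)f(y)$ and $u(\infty)=\mu(y)\,\mathbb Ef(\varepsilon)$. For $t>0$, apply in turn the product rule, identity (2), and $\mu(x_i)=q_t(x_i,y_i)/k_t(x_i,y_i)$:
$$\begin{aligned}
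-u'(t)&=\beta e^{-t}\sum_i\sum_x x_iy_i\,f(x)\prod_{j\ne i}q_t(x_j,y_j)\\
&=2\beta e^{-t}\sum_i\sum_x x_iy_i\,D_if(x)\,\mu(x_i)\prod_{j\ne i}q_t(x_j,y_j)\\
&=4\beta\sum_x\Big(\sum_i\frac{e^{-t}x_iy_i}{2k_t(x_i,y_i)}\,D_if(x)\Big)\prod_jq_t(x_j,y_j)
\;=\;4\beta\,\mathbb E[S_t;\,Y(t)=y].
\end{aligned}$$
Integrate in $t$ and divide by $\mu(y)=\mathbb P(Y(t)=y)$:
$$f(y)-\mathbb Ef(\varepsilon)=4\beta\int_0^\infty\mathbb E[S_t\mid Y(t)=y]\,dt. \tag{3}$$
Now take the $L^p(\mu;X)$ norm in $y$. The triangle inequality and Jensen's inequality give
$$\|f(\varepsilon)-\mathbb Ef(\varepsilon)\|_p\le4\beta\int_0^\infty\big\|\mathbb E[S_t\mid Y(t)]\big\|_p\,dt\le4\beta\int_0^\infty\|S_t\|_p\,dt.\qquad\blacksquare$$

## 3. Remarks

Nothing in this section or the next is needed for the proof above.

**Why the joint law helps.** The time derivative of the transition kernel $k_t$ produces the biased difference $f-\mathbb E_if$, where $\mathbb E_i$ averages the $i$-th coordinate. That difference must then be converted into a usable gradient term. The time derivative of the joint law (1) is a multiple of $ab$, so it produces the plain increment of $f$ at once. The bias enters this derivative only through the scalar $\beta$.

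**The constant is optimal for each $\alpha$.** Take $n=p=1$, $X=\mathbb R$ and $f(x)=x$. Then $\mathbb E|\varepsilon-\mathbb E\varepsilon|=4\beta$ and $\mathbb E|S_t|=\sum_{a,b}\mu(a)e^{-t}/2=e^{-t}$. So Theorem 1 is an equality in this case.

**Unequal biases.** If coordinate $i$ has bias $\alpha_i$, as allowed in [E] and remarked in [G], the same proof applies with the factor $4\alpha_i(1-\alpha_i)$ inside the sum over $i$.

**The relation to Eskenazis's identity.** After time reversal, the $i$-th summand in [E] is $\eta_t^\alpha(Y_i(t),\varepsilon_i;\theta)\,(f-\mathbb E_if)(\varepsilon)$. At $\theta=(1-\alpha)e^{-t}$, his matrix becomes
$$\eta_t^\alpha(b,a;\theta)=\frac{e^{-t}ab\,\mu(a)}{k_t(a,b)}.$$
Since $(f-\mathbb E_if)(x)=2\mu(-x_i)D_if(x)$, that summand equals $4\beta\,\delta_i(t)D_if(\varepsilon)$. This justifies the attribution in Section 1.

**Spaces of type $p$.** For completeness, here is the deduction of [G, Corollary 2.3], along the lines of [G]. Let $X$ have Rademacher type $p\in[1,2]$ with constant $T_p(X)$. Given $\varepsilon$, the $\delta_i(t)$ are independent, with mean $\frac12e^{-t}\varepsilon_i\sum_{b=\pm1}b=0$. We have $k_t(a,b)\ge(1-e^{-t})\mu(b)$, and by concavity
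$$\sum_b\mu(b)^{1-p}=\beta^{1-p}\sum_b\mu(b)^{p-1}\le2^{2-p}\beta^{1-p}.$$
Therefore
$$\mathbb E\big[|\delta_i(t)|^p\mid\varepsilon\big]=\Big(\frac{e^{-t}}2\Big)^p\sum_bk_t(\varepsilon_i,b)^{1-p}\le e^{-pt}\big(4\beta(1-e^{-t})\big)^{1-p}.$$
Independent centered random vectors $Z_i$ in $X$ satisfy $\mathbb E\|\sum_iZ_i\|^p\le(2T_p(X))^p\sum_i\mathbb E\|Z_i\|^p$ [LT, Proposition 9.11]. Apply this conditionally on $\varepsilon$ in Theorem 1. Since $\int_0^\infty e^{-t}(1-e^{-t})^{1/p-1}dt=p$, we obtain
$$\|f(\varepsilon)-\mathbb Ef(\varepsilon)\|_p\le2p\,T_p(X)\,(4\beta)^{1/p}\Big(\sum_i\mathbb E\|D_if(\varepsilon)\|^p\Big)^{1/p}.$$
The prefactor is at most the $32\,T_p(X)\,\alpha^{1/p}$ stated in [G].

## 4. The Poisson inequality by the same calculation

Let $\mathbb N=\{0,1,2,\dots\}$. Let $N\in\mathbb N^m$ have independent Poisson$(1)$ coordinates. Let $\eta(t)\in\mathbb N^m$ be independent of $N$, with independent Poisson$(1-e^{-t})$ coordinates. Put
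$$\nabla_if(x)=f(x+e_i)-f(x),\qquad\tilde\eta_i(t)=e^{-t}\Big(1-\frac{\eta_i(t)}{1-e^{-t}}\Big).$$

**Theorem 2.** *Let $X$ be a Banach space, let $1\le p<\infty$, and let $f:\mathbb N^m\to X$ satisfy $\mathbb E\|f(N)\|<\infty$. Then*
$$\|f(N)-\mathbb Ef(N)\|_p\le\int_0^\infty\Big\|\sum_{i=1}^m\tilde\eta_i(t)\nabla_if(N)\Big\|_p\,dt.$$

For bounded $f$ this is [G, Theorem 2.8], which is obtained there as a scaling limit of Theorem 1.

*Proof.* Put $S_t=\sum_i\tilde\eta_i(t)\nabla_if(N)$. We may assume that $\|S_t\|_p<\infty$ for some $t>0$. The events $\{\eta(t)=0\}$ and $\{\eta(t)=e_i\}$ have positive probability and are independent of $N$. The expressions for $S_t$ on these two events differ by a nonzero multiple of $\nabla_if(N)$. Hence $\nabla_if(N)$ and $f(N+e_i)$ are integrable for every $i$.

We use the standard thinning coupling [LP, Chapter 20]. Keep each of $N_i$ particles independently with probability $e^{-t}$, add $\eta_i(t)$ new particles, and call the total $Y_i(t)$. Let $q_t$ be the law of $(N_i,Y_i(t))$, extended by zero to negative arguments. The analogue of (1) is
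$$\begin{aligned}
\sum_{a,b}q_t(a,b)z^aw^b&=e^{z(1-e^{-t}+e^{-t}w)-1}\,e^{(1-e^{-t})(w-1)}\\
&=\exp\big((z-1)+(w-1)+e^{-t}(z-1)(w-1)\big).
\end{aligned}\tag{4}$$
Thus $Y(t)$ has the same law $\nu$ as $N$. The coupling is diagonal at $t=0$ and tends to the independent coupling as $t\to\infty$.

A Poisson$(\lambda)$ variable $\eta$ satisfies $\mathbb E[\eta\,g(\eta)]=\lambda\,\mathbb Eg(\eta+1)$ for bounded $g$. Hence
$$r_t(a,b):=\mathbb E[\tilde\eta_i(t);\,N_i=a,\ Y_i(t)=b]=e^{-t}\big(q_t(a,b)-q_t(a,b-1)\big).$$
The function (4) is entire in $(z,w,t)$, and differentiating in $t$ multiplies it by $e^{-t}(z-1)(1-w)$. Comparing coefficients gives
$$\partial_tq_t(a,b)=r_t(a-1,b)-r_t(a,b).$$

Fix $y\in\mathbb N^m$ and let $u(t)=\sum_xf(x)\prod_jq_t(x_j,y_j)$. We have $q_t(a,b)\le\mathbb P(N_1=a)$ and $|r_t(a,b)|\le e^{-t}\,\mathbb P(N_1=a)$. So the terms of this series and their derivatives are bounded in norm by
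$$\|f(x)\|\,\nu(x)\qquad\text{and}\qquad e^{-t}\|f(x)\|\sum_i\big(\nu(x-e_i)+\nu(x)\big),$$
respectively. Both bounds are summable, so we may take limits and differentiate term by term. In particular, $u(0)=\nu(y)f(y)$ and $u(\infty)=\nu(y)\,\mathbb Ef(N)$. The product rule and a shift of the index $x_i$ give
$$u'(t)=\sum_i\sum_x\nabla_if(x)\,r_t(x_i,y_i)\prod_{j\ne i}q_t(x_j,y_j)=\mathbb E[S_t;\,Y(t)=y].$$
Therefore
$$f(y)-\mathbb Ef(N)=-\int_0^\infty\mathbb E[S_t\mid Y(t)=y]\,dt.$$
Take $L^p(\nu;X)$ norms and apply the triangle and Jensen inequalities as in Section 2. $\blacksquare$
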